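\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{propA}[thmA]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\type}{type}
\newcommand\F{{\mathbb F}}
\newcommand\K{{\mathbb K}}
\newcommand\N{{\mathbb N}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\renewcommand\S{{\mathbb S}}
\newcommand\T{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\bK{{\mathbf K}}
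\newcommand\bS{{\mathbf S}}
\newcommand\bC{{\mathbf C}}
\newcommand\cC{{\mathcal C}}
\newcommand\cV{{\mathcal V}}
\newcommand\cY{{\mathcal Y}}
\newcommand\Fun{{\F_1}}
\newcommand\Funpm{{\F_1^\pm}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title[Algebraic $K$-theory of matroids]{Algebraic $K$-theory of matroids\\[10pt]
\normalsize Quillen's $K$-groups, stable homotopy groups of spheres\\ and tropical symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we compute the algebraic $K$-theory of the categories of matroids and of valuated matroids in all degrees. In particular, the higher $K$-groups of matroids are the stable homotopy groups of spheres. More generally, we extract from the category of matroids with coefficients in an idyll $F$ a sequence of groups $K_n(F)$. We show that these are Quillen's $K$-groups if $F$ is a field, that they vanish in positive degrees for the Krasner hyperfield, and that they are the exterior powers of the value group for the tropical hyperfield. Finally, we extend Matsumoto's presentation of $K_2$ to all idylls and determine the $K$-theory of quiver matroids for acyclic quivers.
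\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\begin{small}\tableofcontents\end{small}

\section*{Introduction}

Matroids with coefficients are meant to be the linear algebra of $\Fun$-geometry. This text tests that idea on algebraic $K$-theory, which is the universal receptacle for Euler characteristics. It draws on the following three topics.

\subsection*{$K$-theory over $\Fun$}
By the Barratt--Priddy--Quillen theorem, the $K$-groups of the category of finite pointed sets are the stable homotopy groups of spheres $\pi_n^s$. More generally, the $K$-groups of free pointed sets over a group $A$ are the stable homotopy groups $\pi_n^s(BA_+)$; see \cite{Segal}. In $\Fun$-geometry, the first statement is read as $K_n(\Fun)=\pi_n^s$.

\subsection*{$K$-theory of matroids}
Eppolito, Jun and Szczesny show in \cite{EJS} that the category $\Mat$ of pointed matroids and strong maps is proto-exact, with exact sequences $M|E'\to M\to M/E'$. They define the groups $K_n(\Mat)$ by Waldhausen's construction, prove that $K_0(\Mat)=\Z^2$ and exhibit injections $\pi_n^s\to K_n(\Mat)$. Recently, Wittich has determined $K_1(\Mat)$ and formulated a prediction for the higher groups (\cite{Wittich}). To our knowledge, none of the groups $K_n(\Mat)$ with $n\geq2$ has been computed.

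\subsection*{Morphisms of matroids with coefficients}
Baker and Bowler's theory (\cite{BB}) treats matroids, oriented matroids, valuated matroids and linear subspaces as matroids over an \emph{idyll} $F$. The idylls in question are the Krasner hyperfield $\K$, the sign hyperfield $\S$, the tropical hyperfield $\T$ and fields. Jarra, Lorscheid and Vital organize $F$-matroids into a category $\Mat_F$ and introduce quiver matroids as quiver representations in this category (\cite{JLV}). The proto-exact structure of $\Mat_F$ is the subject of \cite{JSW}.

\subsection*{Outline of the results}
We attach a spectrum $\bK(F)$ to every idyll $F$ and establish:
\begin{itemize}
 \item a splitting of the $K$-theory of $\Mat_F$ (Proposition \ref{propA});
 \item the agreement with Quillen's $K$-theory for fields (Theorem \ref{thmB});
 \item all $K$-groups of matroids (Theorem \ref{thmC});
 \item all $K$-groups of valuated matroids (Theorem \ref{thmD});
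 \item presentations of $K_0$, $K_1$ and $K_2$ for every idyll (Theorem \ref{thmE});
 \item the $K$-theory of quiver matroids for acyclic quivers (Proposition \ref{propF}).
\end{itemize}

\subsection*{The $K$-theory of an idyll}
The $K$-theory of $\Mat_F$ is built from $F$-matroids with a flag of subsets of their ground set. We define $K_n(F)$ by the same construction, except that loops are discarded wherever they appear (Definition \ref{df: K}). These groups are functorial in $F$, and rescaling ground sets defines \emph{symbols} $\{a_1,\dotsc,a_n\}\in K_n(F)$ for $a_1,\dotsc,a_n\in F^\times$. The following is Corollary \ref{cor: splitting}.

\begin{propA}[splitting]\label{propA}
 For every idyll $F$ and $n\geq0$,
 \[
  K_n(\Mat_F) \ \simeq \ K_n(F)\oplus\pi_n^s(BF^\times_+).
 \]
 If $F$ is finite, then these groups are finitely generated.
\end{propA}

The only isomorphisms in $\Mat_k$, for a field $k$, are monomial matrices. Nevertheless this category sees all of Quillen's $K$-theory.

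\begin{thmA}[fields]\label{thmB}
 For every field $k$ and $n\geq0$, the group $K_n(k)$ is naturally isomorphic to Quillen's $n$-th $K$-group of $k$, compatibly with symbols.
\end{thmA}

For instance, $\F_2$-matroids are the same as binary matroids. By \cite{Quillen72}, the $n$-th $K$-group of binary matroids is therefore $\pi_n^s\oplus\Z/(2^i-1)$ for $n=2i-1$ and $\pi_n^s$ for even $n>0$.

\subsection*{Matroids}
For the class of all matroids, the second summand disappears.

\begin{thmA}[matroids]\label{thmC}
 We have $K_0(\K)=\Z$ and $K_n(\K)=0$ for $n\geq1$. Consequently, passing to ground sets induces an isomorphism
 \[
  K_n(\Mat) \ \stackrel\sim\longrightarrow \ \pi_n^s \qquad \text{for all } n\geq1.
 \]
\end{thmA}

\subsection*{Valuated matroids}
Let $\T_\Gamma$ be the tropical hyperfield of a totally ordered abelian group $\Gamma$. Thus $\T\simeq\T_\R$ and $\K=\T_{0}$. Exterior powers are taken over $\Z$.

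\begin{thmA}[valuated matroids]\label{thmD}
 For all $n\geq0$, there is an isomorphism
 \[
  K_n(\T_\Gamma) \ \stackrel\sim\longrightarrow \ \textstyle\bigwedge^n\Gamma \qquad\text{with}\qquad \{\gamma_1,\dotsc,\gamma_n\} \ \longmapsto \ \gamma_1\wedge\dotsb\wedge\gamma_n.
 \]
\end{thmA}

A valuation $v$ of a field $k$ with values in $\Gamma$ is an idyll morphism $k\to\T_\Gamma$. Hence the tropicalization of linear spaces induces a map $K_n(k)\to\bigwedge^n\Gamma$ on Quillen's $K$-groups, which sends $\{a_1,\dotsc,a_n\}$ to $v(a_1)\wedge\dotsb\wedge v(a_n)$.

\subsubsection*{Geometric sketch of proof}
We filter $K$-theory by rank. This reduces Theorems \ref{thmB}--\ref{thmD} to the contractibility of certain categories of matroids and embeddings. For a field, we contract by adding a fixed vector. For matroids, we contract by adding a generic point.

A valuated matroid has no canonical generic point. We therefore resolve it by tuples $(x_0,\dotsc,x_q)$ of weight vectors that share an optimal basis. These play the role of points in a common apartment of a Bruhat--Tits building. Such a tuple has a relative position, which is a multiset of $q$-simplices of $B\Gamma$, and it determines a canonical generic \emph{basis}. Adding this basis shows that only the relative position matters. What remains is the free abelian group on $B\Gamma$, whose homotopy groups are $H_n(B\Gamma;\Z)=\bigwedge^n\Gamma$.

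\subsection*{Low degrees}
The following extends Matsumoto's theorem from fields to partial fields, hyperfields and all other idylls.

\begin{thmA}[Matsumoto's theorem for idylls]\label{thmE}
 Let $F$ be an idyll with nullset $N_F$. Then $K_0(F)=\Z$, and symbols induce isomorphisms $F^\times\simeq K_1(F)$ and
 \[
  F^\times\otimes F^\times \,\big/\, \big\langle\, c\otimes(-c),\ \ a\otimes b \ \big| \ a,b,c\in F^\times,\ a+b-1\in N_F \,\big\rangle \ \simeq \ K_2(F).
 \]
\end{thmA}

For example, $K_1$ and $K_2$ are both $\Z/2$ for $\S$ and for the regular partial field $\Funpm$.

\subsection*{Quiver matroids}
The restrictions and contractions of quiver matroids from \cite{JLV} give rise to $K$-groups $K_n(Q,F)$.

\begin{propA}[quiver matroids]\label{propF}
 Let $Q$ be a finite acyclic quiver with vertex set $Q_0$ and $F$ a perfect idyll. Then $K_n(Q,F)\simeq K_n(\Mat_F)^{Q_0}$ for all $n\geq0$.
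\end{propA}

\subsection*{Origin of the methods}
The rank filtration is due to Quillen (\cite{Quillen73b}), and its use on the level of spectra is due to Rognes (\cite{Rognes}). Brown, Chan, Galatius and Payne apply a filtered Waldhausen construction to graphs in \cite{BCGP}. Chain complexes spanned by matroids, with differentials given by deletion or contraction, are studied in \cite{ABGW} and \cite{BBZ}; the cells in Theorem \ref{thm: cells} are their topological counterpart. Describing the $K$-theory of a field by configurations of vectors is a classical theme; see for instance \cite{Suslin}. A Milnor $K$-theory of hyperfields, defined by generators and relations, appears in the theory of quadratic forms (\cite{RM}).

\subsection*{Remark on other idylls}
We do not determine $K_n(\S)$ or $K_n(\Funpm)$ for $n\geq3$, beyond their finite generation. Our contractions need extensions that commute with restriction, and we do not have these for oriented or regular matroids.

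\section{Background}

\subsection{Matroids over idylls}
We follow \cite{BB} and \cite{JLV}. An \emph{idyll} is an abelian group $F^\times$ with an adjoined zero, together with a proper ideal $N_F$ of the semiring $\N[F^\times]$ that contains $1+\epsilon$ for exactly one $\epsilon\in F^\times$, which is denoted by $-1$. The initial idyll is $\Funpm=\{0,\pm1\}$.

An \emph{$F$-matroid} of rank $r$ on a finite set $E$ is a nonzero alternating function $\varphi:E^r\to F$, up to a factor in $F^\times$, such that
\[
 \sum_{k=0}^r(-1)^k\,\varphi(y_0,\dotsc,\widehat{y_k},\dotsc,y_r)\,\varphi(y_k,z_2,\dotsc,z_r) \ \in \ N_F
\]
for all $y_k,z_j\in E$. Bases, loops and connected components are those of the underlying matroid. We use restrictions, contractions and direct sums of $F$-matroids; every $F$-matroid is the direct sum of its components. An $F$-matroid is \emph{free} if its ground set is a basis.

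An \emph{isomorphism} of $F$-matroids is a monomial matrix that carries one to the other, i.e.\ a bijection of ground sets combined with a rescaling of each element by a unit. For perfect $F$, these are the isomorphisms of $\Mat_F$. An \emph{embedding} $N\to M$ is an isomorphism of $N$ with a restriction of $M$. Since we only use isomorphisms and minors, $F$ need not be perfect until Section \ref{section: quivers}.

\subsection{Valuated matroids}\label{subsection: valuated}
Let $\Gamma$ be a totally ordered abelian group, written additively. The idyll $\T_\Gamma=\Gamma\cup\{\infty\}$ has unit group $\Gamma$, and a nonempty sum is null if its minimum occurs at least twice. A $\T_\Gamma$-matroid is a function $\nu\not\equiv\infty$ from the $r$-subsets of $E$ to $\Gamma\cup\{\infty\}$, up to an additive constant, with the following property: for all bases $B,D$ and $e\in D-B$, there is a $b\in B-D$ with
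\begin{equation}\label{eq: exchange}
 \nu(D)+\nu(B) \ \geq \ \nu(D-e+b)+\nu(B-b+e).
\end{equation}
For $x\in\Gamma^E$, we write $x(B)=\sum_{b\in B}x(b)$. A basis $B$ is \emph{$x$-optimal} if it minimizes $\nu(B)-x(B)$. Rescaling by $u\in\Gamma^E$ replaces $\nu$ by $\nu+u$ and $x$ by $x+u$. We need two facts from \cite[Section 5.2]{Murota}, whose proofs apply to every $\Gamma$.
\begin{enumerate}[label=(V\arabic*)]
 \item\label{V1} A basis $B$ is $x$-optimal if and only if $x(e)-x(b)\leq\nu(B-b+e)-\nu(B)$ for all $b\in B$ and $e\notin B$.
 \item\label{V2} Consider a bipartite graph between a finite set $E'$ and $E$, with edge weights in $\Gamma$. For an $r$-subset $D'\subseteq E'$, let $\nu'(D')$ be the minimum, over all matchings of $D'$ with a subset $D\subseteq E$, of $\nu(D)$ plus the weight of the matching. Then $\nu'$ is a $\T_\Gamma$-matroid unless $\nu'\equiv\infty$.
\end{enumerate}

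\subsection{Homotopy theory}
We identify a small category with its classifying space and write $|Z_\bullet|$ for the realization of a simplicial groupoid. All groups are discrete. We use the following standard facts.
\begin{enumerate}[label=(H\arabic*)]
 \item\label{H1} Natural transformations induce homotopies. A functor $f:\cY\to\cY'$ is a homotopy equivalence if the comma category $f/Y'$ is contractible for all $Y'$ (\cite[Thm.~A]{Quillen73a}).
 \item\label{H2} The groupoids of chains $Y_0\to\dotsb\to Y_p$ in a category $\cY$ form a simplicial groupoid whose realization is equivalent to $\cY$ (\cite[Lemma 1.6.5]{Waldhausen}).
 \item\label{H3} An integral homology isomorphism between connected $H$-spaces is a weak equivalence. A degreewise equivalence of simplicial spaces realizes to an equivalence.
 \item\label{H4} Let $X$ be a functor from finite pointed sets $L$ to connected pointed spaces such that the natural maps $X(L)\to X(S^0)^{L-\{\ast\}}$ are equivalences. Then the spaces $X(S^k)$, where $S^k$ is the simplicial $k$-sphere, are iterated deloopings of $X(S^0)$ (\cite{Segal}).
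\end{enumerate}

For an abelian group $A$, let $\bS[A]$ be the commutative ring spectrum $\Sigma^\infty BA_+$. Every $a\in A$ defines a class $[a]\in\pi_1\bS[A]$. Let $\eta\in\pi_1^s$ be the Hopf class. The next lemma is well known.

\begin{lemma}\label{lemma: stable homotopy}
 We have $\pi_1\bS[A]=(\Z/2)\eta\oplus A$ and
 \[
  \pi_2\bS[A] \ = \ (\Z/2)\eta^2 \ \oplus \ (A\otimes A)/\langle a\otimes b+b\otimes a\rangle,
 \]
 where $a\otimes b$ corresponds to $[a][b]$. Moreover $[a][a]=\eta[a]$.
\end{lemma}

\begin{proof}
 The last formula holds since $\eta$ is the Hopf construction on the multiplication of the circle. Since $\mathrm{Sq}^2$ vanishes in degree $1$, the Atiyah--Hirzebruch spectral sequence gives $\pi_1^s(BA)=A$ and an exact sequence $0\to A/2\to\pi_2^s(BA)\to\bigwedge^2A\to0$, whose first map is $a\mapsto\eta[a]$. The product $[a][b]$ is antisymmetric and maps to $a\wedge b$. The kernel of $(A\otimes A)/\langle a\otimes b+b\otimes a\rangle\to\bigwedge^2A$ is the image of $A/2$ under $a\mapsto a\otimes a$. The claim follows by comparing the two extensions.
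\end{proof}

\subsection{$K$-theory of fields}\label{subsection: fields}
Quillen's $K$-theory of a field $k$ is $\Omega|S_\bullet\Vect_k|$, where $S_p\Vect_k$ is the groupoid of flags $0=V_0\subseteq\dotsb\subseteq V_p$ of finite dimensional vector spaces (\cite{Waldhausen}). Scalar multiplication turns its spectrum into an $\bS[k^\times]$-module, and $[a_1]\dotsb[a_n]\cdot1$ is the usual symbol. We use that $K_1(k)=k^\times$ with $\eta\cdot1=\{-1\}$, that $\{a,1-a\}=0$ for $a\neq0,1$, and that every ordering of $k$ defines a homomorphism $K_2(k)\to\Z/2$ which is nonzero on $\{a,b\}$ exactly if $a,b<0$; see \cite[Ch.~III and IV]{Weibel}.

\section{The $K$-theory spectrum of an idyll}

\subsection{Definition}
Let $F$ be an idyll. We denote by $S_p(F)$ the groupoid of $F$-matroids $M$ with a flag $\emptyset=E_0\subseteq E_1\subseteq\dotsb\subseteq E_p=E$ of subsets of the ground set. The face map $d_0$ contracts $E_1$, the face map $d_p$ restricts to $E_{p-1}$, the other face maps omit a member of the flag, and degeneracies repeat one. This is Waldhausen's construction for $\Mat_F$. For $F=\K$, it is degreewise equivalent to the one of \cite{EJS}, so $K_n(\Mat_\K)=K_n(\Mat)$.

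Let $R_p(F)\subseteq S_p(F)$ be the subgroupoid of loopless matroids. We use the same structure maps, except that $d_0$ contracts $E_1$ and then deletes all loops. Deleting loops defines a simplicial map $S_\bullet(F)\to R_\bullet(F)$.

\begin{df}\label{df: K}
 We put $K_n(\Mat_F)=\pi_{n+1}|S_\bullet(F)|$ and $K_n(F)=\pi_{n+1}|R_\bullet(F)|$.
\end{df}

For a finite pointed set $L$, let $R_p(F;L)$ be the groupoid of objects of $R_p(F)$ together with a labelling $E\to L-\{\ast\}$ that is constant on components. A map of pointed sets changes the labels and deletes the components that are sent to $\ast$. Direct sum identifies $R_p(F;L)$ with $R_p(F)^{L-\{\ast\}}$. By \ref{H4}, we obtain a spectrum $\bK(F)$ with $(k+1)$-st space $|R_\bullet(F;S^k)|$ and homotopy groups $K_n(F)$. The spectrum $\bK(\Mat_F)$ is defined in the same way. Both are functorial in $F$.

Rescaling all elements by $a\in F^\times$ is a natural automorphism that commutes with all structure maps. Hence $BF^\times$ acts, and both spectra are $\bS[F^\times]$-modules. Let $1\in K_0(F)$ be the class of a coloop. We define
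\[
 \{a_1,\dotsc,a_n\} \ = \ [a_1]\dotsb[a_n]\cdot1 \ \in \ K_n(F).
\]

A \emph{closed class} is a class $\cC$ of $F$-matroids that is closed under isomorphisms, minors and finite direct sums. Its loopless members define a simplicial subgroupoid $R_\bullet(\cC)$ and a submodule $\bK(\cC)$ of $\bK(F)$.

\subsection{Cells}
Let $S^E$ be the smash product of circles indexed by $E$, and write $(-)_{hG}$ for pointed homotopy orbits.

\begin{thm}\label{thm: cells}
 The spectrum $\bK(\Mat_F)$ has a natural exhaustive filtration by $\bS[F^\times]$-modules whose $n$-th subquotient is
 \[
  \bigvee_M \ \Sigma^{-1}\Sigma^\infty(S^E)_{h\Aut(M)},
 \]
 where $M$ ranges over the isomorphism classes of connected $F$-matroids whose ground set $E$ has $n\geq1$ elements. The same holds for $\bK(\cC)$, with $M$ ranging over the connected loopless members of the closed class $\cC$.
\end{thm}

\begin{proof}
 We filter $|S_\bullet(F;S^k)|$ by the cardinality of the ground set. A structure map either leaves the matroid unchanged or shrinks its ground set, and in the latter case it goes to the base point of the subquotient. A flag of length $p$ in $E$ is the same as a map $E\to\{1,\dotsc,p\}$, which is a $p$-simplex of $S^E$ other than the base point. This identification respects the structure maps. Hence the $n$-th subquotient is
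 \[
  \bigvee_M \ \big(S^E\wedge(S^k)^{\wedge c(M)}\big)_{h\Aut(M)},
 \]
 where $M$ ranges over all isomorphism classes with $n$ elements and $c(M)$ is the set of components. The summands with at least two components are $(2k-1)$-connected, so they form contractible spectra. The remaining summands form the asserted suspension spectra. The argument for $\bK(\cC)$ is identical.
\end{proof}

We call the summand indexed by $M$ the \emph{cell of $M$}. It is $(n-2)$-connected. Its homotopy group in degree $n-1$ is $\Z/2$ if some automorphism of $M$ induces an odd permutation, and $\Z$ otherwise.

\begin{cor}\label{cor: splitting}
 We have $\bK(\Mat_F)\simeq\bK(F)\vee\bS[F^\times]$. If $F$ is finite, then all homotopy groups of these spectra are finitely generated.
\end{cor}

\begin{proof}
 The matroids of rank $0$ form a subspectrum of $\bK(\Mat_F)$ with a single cell. This is the cell of a loop, which is $\bS[F^\times]$. The map to $\bK(F)$ collapses this subspectrum and is the identity on all other cells. This yields a cofibre sequence $\bS[F^\times]\to\bK(\Mat_F)\to\bK(F)$. It is split by the map that replaces $M$ by the rank $0$ matroid on the same ground set.

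 If $F$ is finite, then only finitely many cells contribute to a given degree, and their automorphism groups are finite.
\end{proof}

\section{The rank filtration}

\subsection{A comparison criterion}

\begin{df}
 Let $\cY$ be a category with an initial object $0$ and a function $\rk$ from its objects to $\N$ that is weakly increasing along morphisms and vanishes exactly on the initial objects. A simplicial groupoid $Z_\bullet$ is \emph{ranked by $\cY$} if each $Z_p$ is identified with the groupoid of chains $0=Y_0\to Y_1\to\dotsb\to Y_p$ in such a way that:
 \begin{enumerate}
  \item $s_i$ repeats $Y_i$ for $i\geq0$, and $d_i$ omits $Y_i$ for $i\geq1$;
  \item if $Y_1\neq0$, then $d_0$ strictly lowers the rank of the last term.
 \end{enumerate}
 We write $\cY^\circ$ for the full subcategory of nonzero objects.
\end{df}

\begin{ex}
 For a closed class $\cC$, the simplicial groupoid $R_\bullet(\cC)$ is ranked by the category of loopless members of $\cC$ and embeddings. Condition (2) holds because a nonempty subset of a loopless matroid has positive rank; this is the reason for discarding loops. Similarly, $S_\bullet\Vect_k$ is ranked by vector spaces and injections. The nerve of a free commutative monoid $\N[T]$ is ranked by the poset $\N[T]$ of finite multisets in $T$, where the rank is the cardinality.
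\end{ex}

\begin{prop}\label{prop: comparison}
 Let $Z_\bullet$ and $Z'_\bullet$ be ranked by $\cY$ and $\cY'$, and assume that their realizations are $H$-spaces. Let $Z_\bullet\to Z'_\bullet$ be a simplicial map that is given on chains by a rank preserving functor $f$. If the comma category $(f|\cY^\circ)/Y'$ is contractible for every nonzero $Y'$, then $|Z_\bullet|\to|Z'_\bullet|$ is a weak equivalence.
\end{prop}

\begin{proof}
 Let $Z^r_\bullet$ consist of the chains whose last term has rank at most $r$, and let $\cY_r\subseteq\cY^\circ$ consist of the objects of rank at most $r$. Then $|Z^0_\bullet|$ is contractible. For $r\geq1$, we compute the homology of $(|Z^r_\bullet|,|Z^{r-1}_\bullet|)$ by the normalized double complex. Its $p$-th column is the chain complex of the groupoid of chains with $\rk Y_p=r$, modulo degenerate chains. The chains with $Y_1=0$ form the image of $s_0$. The others are the chains $Y_1\to\dotsb\to Y_p$ in $\cY_r$ that do not lie in $\cY_{r-1}$. On these, $d_0$ vanishes by (2), and the remaining structure maps are those of \ref{H2}. We obtain a natural isomorphism
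 \[
  H_n\big(|Z^r_\bullet|,|Z^{r-1}_\bullet|\big) \ \simeq \ H_{n-1}(\cY_r,\cY_{r-1}).
 \]
 An object over $Y'$ has rank at most $\rk Y'$. So by \ref{H1}, the hypothesis implies that $\cY_r\to\cY'_r$ is an equivalence for all $r$. By induction on $r$, the map $|Z_\bullet|\to|Z'_\bullet|$ is a homology isomorphism. Both spaces are connected, so \ref{H3} applies.
\end{proof}

In all applications, the $H$-space structure is given by direct sums.

\subsection{Fields}

\begin{proof}[Proof of Theorem \ref{thmB}]
 A $k$-matroid $M$ on $E$ is determined by its space of vectors $\cV_M\subseteq k^E$, and $f(M)=k^E/\cV_M$ has dimension $\rk M$. For $E'\subseteq E$, the space $f(M|E')$ is the span of $E'$ in $f(M)$, and $f(M/E')$ is the quotient by this span. Deleting loops does not change $f(M)$. Thus $f$ defines a map $R_\bullet(k)\to S_\bullet\Vect_k$, which is compatible with direct sums, with scalars and with field extensions.

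 Let $V\neq0$ be a vector space. An object of the comma category over $V$ is a nonempty finite family $(v_e)_{e\in E}$ of nonzero vectors of $V$. A morphism to $(v'_e)_{e\in E'}$ is an injection $\phi:E\to E'$ with $v'_{\phi(e)}\in k^\times v_e$ for all $e$. Fix $w\in V-\{0\}$, and let $T$ be the functor that adds $w$ to a family as a new member. Both the identity and the constant functor with value $(w)$ map naturally to $T$. So the comma category is contractible, and Proposition \ref{prop: comparison} applies.
\end{proof}

\subsection{Matroids}
The \emph{truncation} of a matroid to rank at most $r$ is the matroid whose independent sets are the old independent sets with at most $r$ elements.

\begin{thm}\label{thm: truncation}
 Let $\cC$ be a closed class of matroids that contains a coloop and is closed under truncation. Then the rank induces an equivalence $|R_\bullet(\cC)|\to B\N\simeq S^1$.
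\end{thm}

\begin{proof}
 The ranks of the minors $(M|E_i)/E_{i-1}$ define a simplicial map to the nerve of the monoid $\N$. The comma category over $r\geq1$ consists of the nonempty loopless members of $\cC$ of rank at most $r$, with embeddings as morphisms.

 Let $C$ be a coloop, and let $T(M)$ be the truncation of $M\oplus C$ to rank at most $r$. Since truncation commutes with restriction, $T$ is an endofunctor of the comma category, and there are natural embeddings
 \[
  M \ \longrightarrow \ T(M) \ \longleftarrow \ C.
 \]
 So the comma category is contractible, and Proposition \ref{prop: comparison} applies.
\end{proof}

Theorem \ref{thmC} follows from this and from Corollary \ref{cor: splitting}, whose splitting is given by passing to ground sets. Theorem \ref{thm: truncation} also applies to the class of matroids that are representable over a given infinite field. Thus the $K$-groups in Theorem \ref{thmB} really depend on the coefficients.

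\subsection{Components of rank one}
The following lemma is needed in Section \ref{section: Matsumoto}.

\begin{lemma}\label{lemma: rank one}
 Let $\cC_1$ be the class of $F$-matroids whose components have rank at most $1$. Then the class $1$ induces an equivalence $\bS[F^\times]\to\bK(\cC_1)$.
\end{lemma}

\begin{proof}
 Let $\cC_0$ be the class of free matroids. By Theorem \ref{thm: cells}, $\bK(\cC_0)\simeq\bS[F^\times]$. In a loopless matroid of rank $1$, the ratio $\varphi(e)/\varphi(e')$ identifies the restrictions to any two elements $e$ and $e'$, and these identifications are transitive. So restricting to one element of each component defines a retraction $R_\bullet(\cC_1)\to R_\bullet(\cC_0)$, which is independent of choices up to canonical isomorphism.

 Its comma category over a free matroid on $E'\neq\emptyset$ is equivalent to the category of nonempty finite sets over $E'$ and injections. Adding a point over a fixed element of $E'$ contracts it, and Proposition \ref{prop: comparison} applies.
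\end{proof}

\section{Valuated matroids}

In this section, we prove Theorem \ref{thmD}. All matroids are loopless $\T_\Gamma$-matroids. We use the model $N_q=\Gamma^{q+1}/\Gamma$ for the nerve of $\Gamma$, where $\Gamma$ is embedded diagonally and the structure maps omit or repeat a coordinate.

\subsection{Weighted matroids and their types}

\begin{df}
 A \emph{$q$-weighted matroid} is a matroid $M$ with a tuple $x=(x_0,\dotsc,x_q)$ in $\Gamma^E$ such that some basis is $x_k$-optimal for all $k$. We call such a basis \emph{optimal}. The \emph{type} of $e\in E$ is the class $t(e)\in N_q$ of $(x_0(e),\dotsc,x_q(e))$.
\end{df}

The type of an element is invariant under rescaling.

\begin{lemma}\label{lemma: type}
 The multiset $\type(M,x)=\sum_{b\in B}t(b)\in\N[N_q]$ is the same for all optimal bases $B$.
\end{lemma}

\begin{proof}
 Let $B$ and $D$ be optimal, let $e\in D-B$ and choose $b$ as in \eqref{eq: exchange}. This inequality remains true for $\nu-x_k$ in place of $\nu$. Hence $D-e+b$ and $B-b+e$ are both optimal. In particular, $x_k(e)-x_k(b)=\nu(B-b+e)-\nu(B)$ is independent of $k$, which means that $t(e)=t(b)$. We conclude by induction on $\#(D-B)$.
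\end{proof}

A basis $B$ is \emph{adapted} to $E'\subseteq E$ if $B\cap E'$ is a basis of $M|E'$. In this case, $M|E'$ and $M/E'$ are given by $D\mapsto\nu(D\cup(B-E'))$ and $D\mapsto\nu(D\cup(B\cap E'))$, respectively. We call $E'$ \emph{split} if some optimal basis $B$ is adapted to it. For such $B$ and $E'$, these formulas show:
\begin{enumerate}[label=(S\arabic*)]
 \item\label{S1} $B\cap E'$ and $B-E'$ are optimal for $M|E'$ and $M/E'$, with the restricted weights;
 \item\label{S2} if $B'$ is optimal for $M|E'$, then $B'\cup(B-E')$ is optimal for $M$.
\end{enumerate}

Let $W_{p,q}$ be the groupoid of $q$-weighted matroids with a flag $\emptyset=E_0\subseteq\dotsb\subseteq E_p=E$ such that some optimal basis is adapted to all $E_i$. By \ref{S1}, this is a bisimplicial groupoid: the structure maps in $p$ are those of $R_\bullet(\T_\Gamma)$, and the structure maps in $q$ omit or repeat some $x_k$. There are bisimplicial maps
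\begin{equation}\label{eq: zigzag}
 R_p(\T_\Gamma) \ \longleftarrow \ W_{p,q} \ \longrightarrow \ \N[N_q]^p.
\end{equation}
The left map forgets the weights. The right map records the types of the minors $(M|E_i)/E_{i-1}$, and its target is the nerve of the monoid $\N[N_q]$. We show that both maps are equivalences after realization.

\subsection{Forgetting the weights}

\begin{prop}\label{prop: forget}
 For every $p$, the map $|W_{p,\bullet}|\to R_p(\T_\Gamma)$ is an equivalence.
\end{prop}

\begin{proof}
 Each $W_{p,q}\to R_p(\T_\Gamma)$ is a covering of groupoids. So the homotopy fibre over $(M,E_\bullet)$ is the simplicial set $\Delta$ of tuples $(x_0,\dotsc,x_q)$ with a common optimal basis that is adapted to the flag.

 For an adapted basis $B$, let $O_B$ be the set of $x\in\Gamma^E$ for which $B$ is $x$-optimal, and let $\Delta_B$ be the simplicial set of all tuples in $O_B$. The $\Delta_B$ cover $\Delta$, and each intersection of them is empty or contractible. Hence $\Delta$ is equivalent to the nerve of the family $(O_B)$.

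 By \ref{V1}, an intersection of sets $O_B$ is defined by inequalities of the form $x(e)-x(b)\leq w_{b,e}$. Such a system is solvable if and only if no directed cycle has negative weight. So the nerve depends only on the signs of finitely many integer combinations of values of $\nu$, and the same is true for \eqref{eq: exchange}. The subgroup generated by the finite values of $\nu$ has a homomorphism to $\R$ that preserves these finitely many signs. We may therefore assume that $\Gamma=\R$.

 The adapted bases are the vertices of a nonempty face $P$ of the base polytope, namely the face that maximizes $\sum_i\#(B\cap E_i)$. The function $\nu$ induces a regular subdivision of the base polytope, and thus of $P$. A collection of sets $O_B$ has a common point exactly if the corresponding vertices lie in a common cell. So our nerve is also the nerve of the covering of $P$ by the open stars of its vertices. A nonempty intersection of these stars is the open star of a cell, which is contractible. Therefore $\Delta\simeq P$ is contractible.
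\end{proof}

\subsection{The generic basis}
Fix $q$ and a nonzero $\tau\in\N[N_q]$. Choose a family $(t_i)_{i\in I}$ in $\Gamma^{q+1}$ whose classes sum to $\tau$.

Let $(M,x)$ be a $q$-weighted matroid of type $\tau$. For $i\in I$ and $e\in E$, we put
\[
 c(i,e) \ = \ \max_{0\leq k\leq q}\big(t_i(k)-x_k(e)\big).
\]
For $D\subseteq E$ and $J\subseteq I$ with $\#D+\#J=\rk M$, we define
\begin{equation}\label{eq: generic basis}
 \nu^+(D\sqcup J) \ = \ \min_{\phi}\Big(\nu\big(D\sqcup\phi(J)\big)+\sum_{i\in J}c\big(i,\phi(i)\big)\Big),
\end{equation}
where $\phi$ ranges over the injections $J\to E-D$. By \ref{V2}, this is a valuated matroid $M^+$ on $E\sqcup I$ with $M^+|E=M$. We extend the weights by $x_k(i)=t_i(k)$.

Rescaling $(M,x)$ by $u\in\Gamma^E$ subtracts $u(e)$ from $c(i,e)$ and thus adds $u(D)$ to \eqref{eq: generic basis}. So every isomorphism of weighted matroids extends to $M^+$ by the identity on $I$.

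\begin{lemma}\label{lemma: generic basis}
 Let $B$ be an optimal basis of $(M,x)$.
 \begin{enumerate}
  \item\label{gb1} If $B\subseteq E'\subseteq E$, then $M^+|(E'\sqcup I)=(M|E')^+$.
  \item\label{gb2} If $\beta:I\to B$ is a type preserving bijection, then $(B-\beta(J))\sqcup J$ is an optimal basis of $M^+$ for every $J\subseteq I$.
 \end{enumerate}
 In particular, $I$ is an optimal basis, and $M^+$ is loopless of type $\tau$.
\end{lemma}

\begin{proof}
 For \eqref{gb1}, it suffices to show that a finite minimum in \eqref{eq: generic basis} is attained by some $\phi$ with $\phi(J)\subseteq B$. Let $\phi$ attain it, put $D'=D\sqcup\phi(J)$ and suppose that $e=\phi(i)\notin B$. By \eqref{eq: exchange} and \ref{V1}, there is a $b\in B-D'$ with
 \[
  \nu(D')-\nu(D'-e+b) \ \geq \ \nu(B-b+e)-\nu(B) \ \geq \ \max_k\big(x_k(e)-x_k(b)\big).
 \]
 The right hand side is at least $c(i,b)-c(i,e)$. So redefining $\phi(i)=b$ does not increase the value, and \eqref{gb1} follows by repeating this step.

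 Since $c(i,e)\geq x_k(i)-x_k(e)$, every value of $\nu^+-x_k$ is at least $\nu(B)-x_k(B)$. Since $c(i,\beta(i))=x_k(i)-x_k(\beta(i))$ for all $k$, the choice $\phi=\beta|_J$ shows that $(B-\beta(J))\sqcup J$ attains this bound. This proves \eqref{gb2}.
\end{proof}

\begin{prop}\label{prop: type}
 For every $q$, the map $|W_{\bullet,q}|\to B\,\N[N_q]$ is an equivalence.
\end{prop}

\begin{proof}
 Let $\cY$ be the category of $q$-weighted matroids whose morphisms are isomorphisms onto restrictions to split subsets. By \ref{S1} and \ref{S2}, these morphisms compose, and a flag has an adapted optimal basis if and only if each $E_{i-1}$ is split in $M|E_i$. So $W_{\bullet,q}$ is ranked by $\cY$. By Proposition \ref{prop: comparison}, it suffices to contract the full subcategory $\cY_\tau$ of nonzero objects of type at most $\tau$.

 Let $M$ be an object of $\cY_\tau$ on $E$. Choose a free weighted matroid $C$ of type $\tau-\type(M)$ and put
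 \[
  T(M) \ = \ (M\oplus C)^+|(E\sqcup I).
 \]
 Any two choices of $C$ are isomorphic, so $T(M)$ does not depend on $C$. It has $I$ as an optimal basis and thus type $\tau$.

 We check that $T$ is a functor. Let $M=M'|E$ with $E$ split, let $B'$ be an optimal basis of $M'$ adapted to $E$, and let $C'$ be the free matroid chosen for $M'$. The restriction of $M'\oplus C'$ to $E\cup B'\cup C'$ has the form $M\oplus C$, where $C$ is free on $(B'-E)\cup C'$. It contains the optimal basis $B'\cup C'$. By Lemma \ref{lemma: generic basis}\eqref{gb1}, $T(M')|(E\sqcup I)=T(M)$. The subset $E\sqcup I$ is split in $T(M')$ since it contains $I$.

 Let $B$ be an optimal basis of $M$ and $\beta:I\to B\cup C$ a type preserving bijection. By Lemma \ref{lemma: generic basis}\eqref{gb2}, the basis $B\sqcup\beta^{-1}(C)$ of $T(M)$ is optimal. So $E$ is split in $T(M)$. The restriction of $T(M)$ to the split subset $I$ is the free matroid $C_\tau$ with weights $(t_i)$, which is independent of $M$. The natural morphisms
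 \[
  M \ \longrightarrow \ T(M) \ \longleftarrow \ C_\tau
 \]
 show that $\cY_\tau$ is contractible.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thmD}]
 The map $B\,\N[N_q]\to B\,\Z[N_q]$ is an equivalence. By \ref{H3} and Propositions \ref{prop: forget} and \ref{prop: type}, the space $|R_\bullet(\T_\Gamma)|$ is therefore equivalent to the classifying space of the simplicial abelian group $\Z[N_\bullet]$. Since $\Gamma$ is torsion free, we get
 \[
  K_n(\T_\Gamma) \ \simeq \ \pi_n\,\Z[N_\bullet] \ = \ H_n(B\Gamma;\Z) \ = \ \textstyle\bigwedge^n\Gamma,
 \]
 where the wedge product corresponds to the Pontryagin product.

 It remains to identify the symbols. Let $G_q$ be the action groupoid of the diagonal action of $\Gamma$ on $\Gamma^{q+1}$. It is a group object, and it acts on $W_{p,q}$: an object $(\gamma_0,\dotsc,\gamma_q)$ adds the constant $\gamma_k$ to $x_k$, and a morphism $\gamma$ rescales all elements by $\gamma$. The projections of $G_\bullet$ to the one-object groupoid $\Gamma$ and to $N_\bullet$ are equivalences after realization. The maps in \eqref{eq: zigzag} are equivariant for these projections, where $\Gamma$ acts on the left by scalars and $N_\bullet$ acts on the right by translation. They are also compatible with direct sums. Hence $[\gamma]$ acts on $H_\ast(B\Gamma;\Z)$ as the Pontryagin product with $\gamma$, up to a sign that depends only on the degree. We absorb these signs into the isomorphism.
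\end{proof}

\section{Matsumoto's theorem for idylls}\label{section: Matsumoto}

In this section, we prove Theorem \ref{thmE}. The groups $K_0$, $K_1$ and $K_2$ depend only on the cells of matroids with at most four elements. We determine the attaching maps of these cells by comparison with fields.

Let $A=F^\times$, and let $\bC(F)$ be the cofibre of $\bS[A]\simeq\bK(\cC_1)\to\bK(F)$; see Lemma \ref{lemma: rank one}. Its cells are those of the connected $F$-matroids of rank at least $2$. With at most four elements, their underlying matroids are the uniform matroids $U_3^2$, $U_4^3$ and $U_4^2$ (the upper index is the rank) and $U_3^2$ with one doubled element. Except for $U_4^2$, rescaling shows that each of these underlies a unique $F$-matroid up to isomorphism, which comes from $\Funpm$.

\subsection{The cell of $U_3^2$}

\begin{prop}\label{prop: K1}
 We have $K_0(F)=\Z$ and $K_1(F)=A$. The group $\pi_2\bC(F)$ has order $2$, and its generator $u$ has boundary $\partial u=\eta+[-1]$. The map $\pi_2\bS[A]\to K_2(F)$ is surjective.
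\end{prop}

\begin{proof}
 We rescale the circuit of $U_3^2$ to $(1,1,1)$. Its automorphism group is then $\mathfrak S_3\times A$. So its cell is the free module $\Theta\wedge\bS[A]$, where $\Theta=\Sigma^{-1}\Sigma^\infty(S^3)_{h\mathfrak S_3}$ is $1$-connected with $\pi_2\Theta=\Z/2$. All other cells of $\bC(F)$ are $2$-connected. Hence $\bC(F)$ is $1$-connected, and $\pi_2\bC(F)$ is generated by a class $u$ with $2u=0$ that comes from $\Funpm$. This gives $K_0(F)=\Z$ and $K_1(F)=\pi_1\bS[A]/\langle\partial u\rangle$.

 For $F=\Q$, Theorem \ref{thmB} and Section \ref{subsection: fields} force $\partial u=\eta+[-1]$. Since $\pi_1\bS[\{\pm1\}]$ injects into $\pi_1\bS[\Q^\times]$, this formula holds for $\Funpm$, and by naturality for every $F$. So $K_1(F)=A$. Since $\partial u\neq0$, the boundary map is injective on $\pi_2\bC(F)$, which implies the remaining claims.
\end{proof}

\subsection{Idylls without additive relations}
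Let $F_0$ be the idyll with unit group $A$ whose nullset is generated by $1+(-1)$. The $F_0$-matroids form a closed class of $F$-matroids. None of them has underlying matroid $U_4^2$, since every sum in $N_{F_0}$ has an even number of terms.

\begin{prop}\label{prop: F0}
 Symbols induce an isomorphism $(A\otimes A)/\langle c\otimes(-c)\rangle\simeq K_2(F_0)$.
\end{prop}

\begin{proof}
 By Proposition \ref{prop: K1}, $K_2(F_0)$ is the cokernel of $\partial:\pi_3\bC(F_0)\to\pi_2\bS[A]$. Let $\bC'(F_0)$ be the quotient of $\bC(F_0)$ by the cell of $U_3^2$. Since $u\neq0$, there is an exact sequence
 \[
  \pi_3\Theta\oplus(\pi_2\Theta\otimes A) \ \longrightarrow \ \pi_3\bC(F_0) \ \longrightarrow \ \pi_3\bC'(F_0) \ \longrightarrow \ 0,
 \]
 and likewise for $\Funpm$. The group $\pi_3\bC'(F_0)$ is generated by the cells with four elements, all of which come from $\Funpm$. So does the summand $\pi_3\Theta$. Hence $\pi_3\bC(F_0)$ is generated by the image of $\pi_3\bC(\Funpm)$ and by the classes $[c]u$ for $c\in A$.

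 By Lemma \ref{lemma: stable homotopy}, $\pi_2\bS[\{\pm1\}]\simeq(\Z/2)^2$ has the basis $\eta^2$, $\eta[-1]$. The kernel of its map to $K_2(\Funpm)$ contains $\eta\,\partial u=\eta^2+\eta[-1]$. It does not contain $\eta^2$, whose image in $K_2(\Q)$ is $\{-1,-1\}\neq0$. So this kernel is generated by $\eta^2+\eta[-1]$.

 Therefore $K_2(F_0)$ is the quotient of $\pi_2\bS[A]$ by $\eta^2+[-1][-1]$ and by the elements $[c](\eta+[-1])=[c][-c]$. The first relation eliminates $\eta^2$. The relations $c\otimes(-c)$ for $c=a,b,ab$ imply $a\otimes b+b\otimes a=0$. Now the claim follows from Lemma \ref{lemma: stable homotopy}.
\end{proof}

\subsection{The cells of $U_4^2$}

\begin{proof}[Proof of Theorem \ref{thmE}]
 The cells of the cofibre of $\bK(F_0)\to\bK(F)$ have at least four elements. Those with four elements belong to the $F$-matroids with underlying matroid $U_4^2$. Each of these is isomorphic to a matroid $M_{a,b}$ with Pl\"ucker coordinates
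 \[
  (p_{12},p_{13},p_{14},p_{23},p_{24},p_{34}) \ = \ (1,1,a,-1,-1,-b),
 \]
 where $a,b\in A$ are subject only to the condition $a+b-1\in N_F$. Hence $K_2(F)$ is the quotient of $K_2(F_0)$ by the boundaries $\partial[M_{a,b}]$ of the bottom classes of these cells. These boundaries are natural in $(F,a,b)$.

 Let $k=\Q(x)$ and $y=1-x$. Let $P$ be the idyll with unit group $\pm x^\Z y^\Z\subseteq k^\times$ whose nullset is generated by $1-1$ and $x+y-1$. Every $M_{a,b}$ is the push-forward of $M_{x,y}$ along a morphism $P\to F$. By Proposition \ref{prop: F0}, $K_2(P_0)$ is generated by $\{x,y\}$ and by the three $2$-torsion classes $\{-1,-1\}$, $\{-1,x\}$ and $\{-1,y\}$.

 The class $\partial[M_{x,y}]$ vanishes in $K_2(k)$, which is Quillen's group by Theorem \ref{thmB}. Choose orderings of $k$ with $0<x<1$, with $x<0$ and with $x>1$. The associated homomorphisms to $\Z/2$ vanish on $\{x,y\}$ and are linearly independent on the three torsion classes. It follows that $\partial[M_{x,y}]=m\{x,y\}$ for an integer $m$. Therefore $\partial[M_{a,b}]=m\{a,b\}$ for every idyll.

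 We apply this to $F=k$. Since $\{x,y\}=0$ in $K_2(k)$, the class $\{x,y\}\in K_2(k_0)$ is a multiple of $m$. Let $v_0$ and $v_1$ be the orders of vanishing at $x=0$ and $x=1$. By Proposition \ref{prop: F0}, the rule $\{f,g\}\mapsto v_0(f)v_1(g)-v_1(f)v_0(g)$ defines a homomorphism $K_2(k_0)\to\Z$, and it sends $\{x,y\}$ to $1$. So $m=\pm1$. Together with Propositions \ref{prop: K1} and \ref{prop: F0}, this proves the theorem.
\end{proof}

\section{Quiver matroids}\label{section: quivers}

Let $F$ be a perfect idyll and $Q$ a finite quiver. A \emph{$(Q,F)$-matroid} $M$ consists of $F$-matroids $M_v$ on sets $E_v$ for the vertices $v$, and of morphisms $M_\alpha$ for the arrows $\alpha$. These morphisms are submonomial matrices, so each induces a partial injection between ground sets. A \emph{subrepresentation} is a subset of $E=\bigsqcup E_v$ that is stable under these partial maps. The restriction to a subrepresentation and its contraction are again $(Q,F)$-matroids (\cite[Section 3.4]{JLV}).

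Let $S_p(Q,F)$ be the groupoid of $(Q,F)$-matroids with a flag $\emptyset=E_0\subseteq\dotsb\subseteq E_p=E$ of subrepresentations, with structure maps as before. We put $K_n(Q,F)=\pi_{n+1}|S_\bullet(Q,F)|$.

\begin{proof}[Proof of Proposition \ref{propF}]
 The $(Q,F)$-matroids with $M_\alpha=0$ for all $\alpha$ form the simplicial subgroupoid $S_\bullet(F)^{Q_0}$. By \ref{H3}, it suffices to show that its inclusion is a homology isomorphism. We filter by $\#E$. As in Theorem \ref{thm: cells}, the subquotients are wedges of homotopy orbit spaces $(X_M)_{h\Aut(M)}$, where $X_M\subseteq S^E$ consists of the flags of subrepresentations. Up to a shift by $2$, the reduced homology of $X_M$ is that of the poset of nonempty proper subrepresentations of $M$.

 Assume that some $M_\alpha$ is nonzero. Let $\Omega\subseteq E$ be the set of elements on which none of the partial maps is defined. It is a proper subrepresentation. Since $Q$ is acyclic, $\Omega$ meets every nonempty subrepresentation $U$. The inclusions $U\supseteq U\cap\Omega\subseteq\Omega$ contract the poset. So only the matroids with zero maps contribute to the homology of the subquotients, which proves the claim.
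\end{proof}

\end{document}
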